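\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\wu}{\mathsf{u}}
\newcommand{\wv}{\mathsf{v}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\wf}{\mathsf{f}}
\newcommand{\we}{\mathsf{e}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\hD}{\hat{D}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Disk Invariants by Direct Localization]
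{Disk Invariants of Toric Calabi-Yau 3-Folds by Direct Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang and Liu that the disk potential of an
Aganagic-Vafa brane in a smooth semi-projective toric Calabi-Yau 3-fold equals the mirror
superpotential. The brane may be inner or outer, and the framing is arbitrary. No closed
mirror theorem is assumed: the only input from Gromov-Witten theory is genus zero virtual
localization. One elementary lemma shows that the sum over trees and the hypergeometric
series both have a logarithm with at most a simple pole at $z=0$. The two are then compared
as rational functions of $z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Disk invariants}
Let $X$ be a smooth semi-projective toric Calabi-Yau 3-fold. An Aganagic-Vafa brane
$L\subset X$ is a Lagrangian $S^1\times\bC$ which meets one toric curve in a circle
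\cite{AV}. It is called \emph{inner} if that curve is $\bP^1$, and \emph{outer} if it is $\bC$.
The disk invariants of $(X,L)$ depend on a curve class $\beta$, a winding number $w\neq0$, and
a framing $f\in\bZ$. They are defined by torus localization \cite{KL,GZ,FL} or, for an outer
brane, as formal relative invariants \cite{LLLZ}. Their generating function is the disk
potential $F(Q;f)$.

\subsection{Mirror symmetry: earlier results}
Aganagic-Vafa \cite{AV} and Aganagic-Klemm-Vafa \cite{AKV} predicted that a change of variables
turns $F$ into the Abel-Jacobi integral of the mirror curve. This integral is an explicit
hypergeometric series $W_0(q;f)$ \cite{LM}. Special cases were proved by Graber-Zaslow
\cite{GZ}, Zhou \cite{Zh} and Brini \cite{Bri}, and the general case by Fang and Liu \cite{FL}.
The theorem has since been extended to orbifolds \cite{FLT} and to fractional framings
\cite{FLYZ}.

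Following \cite{GZ}, the proof in \cite{FL} writes $F$ in terms of the equivariant
$J$-function and then quotes the equivariant mirror theorem for $X$. Most of the difficulty
lies in the quoted theorem. Givental \cite{Gi1,Gi2} and Lian-Liu-Yau \cite{LLY} prove it, for
projective toric manifolds and concave bundles over them, using a polynomiality property that
comes from spaces of parametrized curves. Brown \cite{Bro} and Coates-Corti-Iritani-Tseng
\cite{CCIT} use the Lagrangian cone and the quantum Riemann-Roch theorem. Iritani's short proof
\cite{Ir} uses the cone together with shift operators on big quantum cohomology, which are
defined by counting sections of $X$-bundles over $\bP^1$.

\subsection{Summary of results}
We prove that $F=W_0$ for every $X$, $L$ and $f$ ({\bf Theorem \ref{thm:main}}) with none of
these tools. Up to a known factor, the disks of winding number $w>0$ are counted by the value at
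$z=\wu/w$ of a series $J_\si(z)$ whose coefficients are rational functions of $z$. Here $\si$ is
a torus fixed point and $\wu$ is a tangent weight. We compare $J_\si$ with its hypergeometric
counterpart at each point of the $z$-sphere.
\begin{enumerate}
\item[(i)] At $z=\infty$ both are $1+O(z^{-2})$. This accounts for the mirror map.
\item[(ii)] At $z\neq 0,\infty$ their residues obey the same recursion.
\item[(iii)] At $z=0$ the logarithm of each has at most a simple pole.
\end{enumerate}
At the first order where the two series differ, their difference would be a rational function
with at most one simple pole and with a double zero, so it vanishes. Property (iii) follows on
both sides from one lemma on power series ({\bf Lemma \ref{lem:log}}). Negative winding numbers,
which occur for inner branes, are reduced to positive ones by a symmetry of the coefficients
of $W_0$.

\subsection{Sources of the argument}
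The identity obtained in this way (Theorem \ref{thm:JI}) is the closed mirror theorem for $X$,
and is not new as a statement. The passage from it to disks is the idea of \cite{GZ,FL}. The
recursion (ii) is Givental's \cite{Gi1}. Combining it with a local condition at $z=0$ is Brown's
idea \cite{Bro}; in \cite{Bro,CCIT} the condition is membership of the cone of a twisted theory.

Property (iii) is what Zinger \cite{Zi} calls regularizability. For $J$-functions it goes back
to \cite{Gi2}; see also \cite[Corollary 2.2]{KiL}. It is visible in Milanov's recent closed
formula for the tree sum of a GKM manifold, obtained from Abel's identity \cite{Mi}. For certain
hypergeometric series it is proved in \cite{ZZ}, and Lemma \ref{lem:log} is a formal version of
the WKB method. Our contribution is to use (iii) itself as the uniqueness condition, and to
observe that the tree sum and the hypergeometric series satisfy it for the same elementary
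reason. None of the results recalled in this subsection is assumed below.

\subsection{Outline of the paper}
Sections \ref{sec:geometry} and \ref{sec:GW} fix notation and recall the localization formula.
The theorem is stated in Section \ref{sec:statement} and proved in Section \ref{sec:proof}.
Section \ref{sec:other} restates it in terms of the mirror curve and of formal relative
invariants, and gives an example.

\section{Geometry of Toric Calabi-Yau 3-Folds}\label{sec:geometry}

\subsection{Curve classes}
The fan of $X$ is the cone over a unimodular triangulation of a convex lattice polygon, and $X$
has an ample divisor; see \cite[Section 7.2]{CLS}. Let $v_1,\dots,v_r$ be the primitive
generators of the rays, and $D_1,\dots,D_r$ the toric divisors. We identify a cone with the set
of indices of its rays. The letter $\si$ always denotes a 3-dimensional cone. We have
\[
\bL:=H_2(X;\bZ)=\Bigl\{\beta\in\bZ^r : \sum_j\beta_jv_j=0\Bigr\},\qquad
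\beta_j=D_j\cdot\beta,\qquad \sum_j\beta_j=0 .
\]
The coordinates $\beta_j$ with $j\notin\si$ identify $\bL$ with $\bZ^{r-3}$. Let
$\bL_\si\subset\bL$ be the set where these coordinates are all nonnegative.

Fix an ample divisor, and call its pairing with $\beta$ the \emph{degree} of $\beta$. For each
$\si$ this divisor is equivalent to a combination of the $D_j$, $j\notin\si$, with positive
coefficients. So the degree is positive on $\bL_\si\setminus\{0\}$, and the monoid generated by
all the $\bL_\si$ has finitely many elements of each degree. For a ring $R$, we write $R[[q]]$
for the ring of formal sums $\sum a_\beta q^\beta$ over this monoid, and similarly $R[[Q]]$.

\subsection{Weights and toric curves}
Let $\bT'\cong(\bC^*)^2$ be the subtorus which preserves the holomorphic volume form, and let
$K$ be the fraction field of $H^*(B\bT';\bQ)$. Let $p_\si$ be the fixed point given by $\si$,
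and $\ww_{\si,j}$ the weight of $\cO(D_j)$ at $p_\si$. This weight is zero for $j\notin\si$.
For $i\in\si$ it is the tangent weight of the toric curve $V(\si\setminus i)$. The three tangent
weights have sum zero and are pairwise linearly independent. Let $\we_\si$ be their product.

Suppose that $V(\si\setminus i)\cong\bC$. Then $\si\setminus i$ lies on the boundary of the
polygon. By convexity every $v_j$ has nonnegative $v_i$-coordinate in the basis given by $\si$,
so
\begin{equation}\label{eq:noncompact}
\beta_i\le0\quad\text{for all }\beta\in\bL_\si .
\end{equation}

Suppose instead that $V(\si\setminus i)\cong\bP^1$. Let $\alpha$ be its class and $p_{\si'}$ its
other fixed point. Then $\alpha_j=1$ for $j=i$ and for the index $j\in\si'\setminus\si$, and
$\alpha_j=0$ for $j\notin\si\cup\si'$. In particular $\alpha\in\bL_\si$. For all $j$,
\begin{equation}\label{eq:shift}
\ww_{\si',j}=\ww_{\si,j}-\alpha_j\ww_{\si,i}.
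\end{equation}

Let $\cE_\si$ be the set of pairs $\ep=(i,d)$ with $i\in\si$, $V(\si\setminus i)\cong\bP^1$ and
$d\geq1$. Such a pair determines a degree $d$ cover $\gamma_\ep:\bP^1\to V(\si\setminus i)$,
totally ramified over the two fixed points. Put
\[
\omega_\ep=\frac{\ww_{\si,i}}{d},\qquad \beta_\ep=d\alpha,\qquad \si_\ep=\si',\qquad
E_\ep=\frac{\we_\si}{d\cdot e\bigl(\chi(\gamma_\ep^*TX)^{\mov}\bigr)} .
\]
Here $\chi=H^0-H^1$, the superscript discards zero weights, and $e$ is the equivariant Euler
class. The weights $\omega_\ep$, $\ep\in\cE_\si$, are distinct. No positive multiple of a
tangent weight at $p_\si$ is of the form $-\omega_\ep$.

\section{Gromov-Witten Invariants}\label{sec:GW}

\subsection{The localization formula}
Let $\phi_\si$ be the equivariant Poincar\'e dual of $p_\si$. Define
\[
J_\si(z)=1+\sum_{\beta\neq0}Q^\beta\int_{[\Mbar_{0,1}(X,\beta)^{\bT'}]^{\vir}}
\frac{1}{e(N^{\vir})}\,\frac{\mathrm{ev}^*\phi_\si}{z(z-\psi)}\ \in K(z)[[Q]].
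\]
Poles, residues and orders in $z$ of such a series are always meant coefficientwise.

The fixed loci are indexed by rooted trees $\Gamma$. Each vertex is labelled by a fixed point,
and each edge by a cover $\gamma_\ep$ joining the labels of its ends. The root carries the marked
point. Each end of an edge has a weight, the tangent weight of the domain of the cover; the two
weights of an edge are $\omega_\ep$ and $-\omega_\ep$. Give the marked point the weight $z$.
The standard localization formula \cite{Ko,GP} (see \cite[Section 4]{LS} for this generality)
reads
\begin{equation}\label{eq:trees}
zJ_\si(z)=\sum_\Gamma\frac{Q^{\beta(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}
\prod_{\text{edges}}\frac{1}{d\cdot e(\chi(\gamma^*TX)^{\mov})}
\prod_{\text{vertices}}\frac{\we^{\,n-1}}{\omega_1\cdots\omega_n}
\Bigl(\frac1{\omega_1}+\dots+\frac1{\omega_n}\Bigr)^{n-3}.
\end{equation}
The sum is over trees whose root is labelled by $p_\si$, including the tree with no edges. At a
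vertex, $\omega_1,\dots,\omega_n$ are the weights attached to it (including $z$ at the root), and
$\we$ is the product of the tangent weights at its label. For $n\geq3$ the vertex factor is
$\we^{n-1}\int_{\Mbar_{0,n}}\prod_j(\omega_j-\psi_j)^{-1}$, and the same closed expression is
valid for $n=1,2$.

Only the root factor involves $z$. Its poles lie among $0$ and the $-\omega_\ep$, so $J_\si$ can
be evaluated at any positive multiple of a tangent weight at $p_\si$.

\subsection{The disk potential}
Fix a brane $L$ with framing $f$. Number the rays so that $L$ meets $V(\{2,3\})$ and so that
$\si=\{1,2,3\}$ is a cone. If $L$ is inner, let $\si'=\{2,3,4\}$ be the other cone containing
$\{2,3\}$, and let $\alpha=[V(\{2,3\})]$. Thus $1,2,3,4$ are the indices $i_1,i_2,i_3,i_4$ of
\cite{FL}. Put
\[
\wu=\ww_{\si,1},\qquad \wv=\ww_{\si,2},\qquad
\rho_w(\varphi)=\frac{\prod_{m=1}^{w-1}(w\varphi+m)}{w\cdot w!}\quad(w>0).
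\]
The disk invariants of winding number $w>0$ are the coefficients of
\begin{equation}\label{eq:Fw}
F_w=(-1)^{fw}\Bigl(\rho_w(\wv/\wu)\,J_\si(\wu/w)\Bigr)\Big|_{\wv=f\wu}.
\end{equation}
We will see that each coefficient of the product is a polynomial in $\wv/\wu$, so the
restriction exists. Since $\rho_w(f)\neq0$, the two factors may also be restricted separately.

For an outer brane, $F_{-w}=0$. For an inner brane, disks of negative winding number are disks
centered at $p_{\si'}$. By \eqref{eq:shift}, the condition $\wv=f\wu$ is equivalent to
$\ww_{\si',3}=f'\ww_{\si',4}$, where $f'=f+\alpha_3+1$. One sets
\begin{equation}\label{eq:Fminus}
F_{-w}=Q^{w\alpha}F'_w\qquad(w>0),
\end{equation}
where $F'_w$ is \eqref{eq:Fw} with $(\si;1,2,3;f)$ replaced by $(\si';4,3,2;f')$.
The disk potential is
\[
F(Q;f)=\sum_{w\neq0}Q_0^wF_w .
\]
This is the localization definition of \cite[Sections 3.5--3.6]{FL}, where $f'$ is written
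$f+n$. For outer branes, Section \ref{sec:relative} checks that the definition by formal
relative invariants gives the same series.

\section{The Mirror Theorem for Disks}\label{sec:statement}

\subsection{The mirror map}
Let $\ell=(1,f,-f-1,0,\dots,0)\in\bZ^r$. For each $i$, define
\[
A_i=\sum_{\beta}\frac{(-1)^{-\beta_i-1}(-\beta_i-1)!}{\prod_{j\neq i}\beta_j!}\,q^\beta ,
\]
summed over those $\beta\in\bL$ whose only negative entry is $\beta_i$. Such a $\beta$ lies in
$\bL_\si$ whenever $i\in\si$, so $A_i\in\bQ[[q]]$. The open-closed mirror map is
\begin{equation}\label{eq:mirrormap}
Q^\beta=q^\beta\exp\Bigl(\sum_j\beta_jA_j\Bigr),\qquad
Q_0=q_0\exp\Bigl(\sum_j\ell_jA_j\Bigr).
\end{equation}
The first formula is an isomorphism $\bQ[[Q]]\cong\bQ[[q]]$. We use it to regard series in $Q$
as series in $q$.

\subsection{The superpotential}
For $w\neq0$ and $\beta\in\bL$, put
\[
c=w\ell+\beta,\qquad N=\sum_{j\neq2,3}c_j=-c_2-c_3 .
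\]
Suppose that $c_j\geq0$ for all $j\neq2,3$. Then $N\geq1$, since $N=0$ would give $\beta=0$ and
then $w=c_1=0$. In this case define
\begin{equation}\label{eq:C}
C(w,\beta)=\frac{(-1)^{w+c_3}}{w}\,
\frac{(c_2+1)(c_2+2)\cdots(c_2+N-1)}{\prod_{j\neq2,3}c_j!},
\end{equation}
and in all other cases put $C(w,\beta)=0$. The superpotential is
\[
W_0(q;f)=\sum_{w\neq0}\sum_{\beta\in\bL}C(w,\beta)\,q_0^wq^\beta .
\]
This is the series of \cite[Section 4.4]{FL}, in the form tabulated in \cite[Section 6]{FL}.
Its relation to the mirror curve is proved in Section \ref{sec:curve}.

\begin{theorem}[Fang-Liu]\label{thm:main}
Let $X$ be a smooth semi-projective toric Calabi-Yau 3-fold, $L$ an inner or outer
Aganagic-Vafa brane, and $f\in\bZ$. Under the mirror map \eqref{eq:mirrormap},
\[
F(Q;f)=W_0(q;f).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Two lemmas}
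We use multi-index notation for $k\in\bZ_{\ge0}^n$, and write $\mathbf 1_j$ for the $j$-th unit
vector.

\begin{lemma}\label{lem:log}
Let $b:\bZ_{\geq0}^n\to K[[z]]$ satisfy $b(0)=1$ and
\[
b(k+\mathbf 1_j)=R_j(zk,z)\,b(k)\qquad(1\le j\le n)
\]
for some power series $R_j\in K[[\xi_1,\dots,\xi_n,z]]$. Then the series
\[
\Phi=\sum_k b(k)\,\frac{t^k}{k!\,z^{|k|}}\in K((z))[[t_1,\dots,t_n]]
\]
satisfies $z\log\Phi\in K[[z,t]]$.
\end{lemma}

\begin{proof}
Put $S=z\log\Phi$, $\partial_j=\partial/\partial t_j$ and $\theta_j=t_j\partial_j$. The operator
$R_j(z\theta,z)$ multiplies $t^k$ by $R_j(zk,z)$, so the hypothesis says that
\[
\Phi\,\partial_jS=z\,\partial_j\Phi=R_j(z\theta,z)\,\Phi .
\]
The series $S$ vanishes at $t=0$. Assume that its terms of degree at most $m$ in $t$ have no pole
at $z=0$, and work modulo terms of degree $m+1$ in $t$. The identity
\[
z\theta_i(\Phi h)=\Phi\cdot(z\theta_ih+h\,\theta_iS)
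\]
shows that each $z\theta_i$ preserves $M=\Phi\cdot K[[z,t]]$. As $M$ is a finitely generated
$K[[z]]$-module, it is $z$-adically closed, so $R_j(z\theta,z)$ also preserves it. Hence
$\Phi\,\partial_jS\in M$. That is, the terms of each $\partial_jS$ of degree at most $m$ have no
pole. So the terms of $S$ of degree $m+1$ have none.
\end{proof}

\begin{lemma}\label{lem:unique}
There is at most one family of series $\Phi_\si\in K(z)[[q]]$ with constant term $1$, indexed by
the 3-dimensional cones, with the following properties.
\begin{enumerate}
\item[(i)] $\Phi_\si=1+O(z^{-2})$ as $z\to\infty$.
\item[(ii)] Away from $z=0$, the poles of $\Phi_\si$ are simple and lie among the points
$-\omega_\ep$, $\ep\in\cE_\si$, and
\[
\Res_{z=-\omega_\ep}\Phi_\si=Q^{\beta_\ep}E_\ep\,\Phi_{\si_\ep}(-\omega_\ep).
\]
\item[(iii)] $\log\Phi_\si$ has at most a simple pole at $z=0$.
\end{enumerate}
\end{lemma}

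The right side in (ii) makes sense because $-\omega_\ep$ is a positive multiple of a tangent
weight at $p_{\si_\ep}$.

\begin{proof}
Given two such families, choose $\si$ and $\beta$, with $\beta$ of least degree, for which the
coefficients of $q^\beta$ differ. Let $\delta(z)\neq0$ be their difference. Since
$Q^{\beta_\ep}$ has only terms of positive degree, (ii) shows that $\delta$ has no pole away from
$z=0$. All coefficients of lower degree agree, so $\delta$ is also the difference of the
coefficients of $q^\beta$ in the two logarithms. By (iii), $z\delta$ is therefore a polynomial.
By (i) it vanishes at infinity, a contradiction.
\end{proof}

\subsection{The sum over trees}

\begin{proposition}\label{prop:A}
The series $J_\si$ have properties \textup{(i)--(iii)}.
\end{proposition}

\begin{proof}
Cut each tree in \eqref{eq:trees} at its root. A branch consists of an edge $\ep\in\cE_\si$ and a
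tree rooted at $p_{\si_\ep}$, in which the weight $-\omega_\ep$ takes the place of $z$. These
trees sum to $-\omega_\ep J_{\si_\ep}(-\omega_\ep)$. The branch also contributes
$\we_\si/\omega_\ep$ to the root factor. Put
\[
t_\ep=-Q^{\beta_\ep}E_\ep\,J_{\si_\ep}(-\omega_\ep),\qquad a_\ep=1/\omega_\ep ,
\]
and let $k_\ep$ be the number of branches that start with $\ep$. We obtain
\begin{equation}\label{eq:root}
J_\si(z)=\sum_k\frac{t^k}{k!}\,z^{-2}\,(z^{-1}+a\cdot k)^{|k|-2}
=\sum_k(1+z\,a\cdot k)^{|k|-2}\,\frac{t^k}{k!\,z^{|k|}} .
\end{equation}
The $t_\ep$ do not depend on $z$, and only finitely many of them matter up to any given degree.

Every term with $k\ne0$ is $O(z^{-2})$ at infinity, which gives (i). The only terms with a pole
away from $z=0$ are those with $|k|=1$. They equal $t_\ep\omega_\ep/\bigl(z(z+\omega_\ep)\bigr)$
and have residue $-t_\ep$ at $-\omega_\ep$, which gives (ii). For (iii), apply
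Lemma \ref{lem:log} to $b(k)=(1+z\,a\cdot k)^{|k|-2}$, with
\[
R_\ep(\xi,z)=(1+a\cdot\xi+za_\ep)\,
\exp\Bigl(\frac{|\xi|-2z}{z}\log\Bigl(1+\frac{za_\ep}{1+a\cdot\xi}\Bigr)\Bigr),
\qquad|\xi|=\sum_\ep\xi_\ep .
\]
The logarithm is divisible by $z$, so the exponent is a power series in $(\xi,z)$ without
constant term.
\end{proof}

\subsection{The hypergeometric series}
For $n\in\bZ$, write
\[
[x]_n=\begin{cases}
\prod_{m=1}^{n}(x+mz)^{-1}, & n\geq0,\\[2pt]
\prod_{m=n+1}^{0}(x+mz), & n<0,
\end{cases}
\qquad\text{so that}\qquad [x]_{m+n}=[x]_m\,[x+mz]_n .
\]
Define
\[
P_\si^\beta(z)=\prod_{j=1}^r[\ww_{\si,j}]_{\beta_j},\qquad
I_\si=\sum_{\beta\in\bL}q^\beta P_\si^\beta,\qquad
G_\si=\sum_j\ww_{\si,j}A_j .
\]
Since $[0]_n=0$ for $n<0$, only classes $\beta\in\bL_\si$ contribute to $I_\si$.

\begin{proposition}\label{prop:B}
The series $e^{-G_\si/z}I_\si$ have properties \textup{(i)--(iii)}.
\end{proposition}

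\begin{proof}
(i) As $z\to\infty$, up to a factor $1+O(z^{-1})$, the expression $[x]_n$ equals $z^{-n}/n!$ for
$n\geq0$ and $x(-1)^{-n-1}(-n-1)!\,z^{-n-1}$ for $n<0$. Since $\sum_j\beta_j=0$, we get
$P^\beta_\si=O(z^{-s})$, where $s$ is the number of negative entries of $\beta$. Only $\beta=0$
has $s=0$, and the classes with $s=1$ are those that appear in the $A_i$. Hence
$I_\si=1+G_\si/z+O(z^{-2})$.

(ii) The denominator of $P_\si^\beta$ is a power of $z$ times the factors $\ww_{\si,i}+dz$ with
$i\in\si$ and $1\le d\le\beta_i$. These have distinct roots, and by \eqref{eq:noncompact} each
root is $-\omega_\ep$ for some $\ep=(i,d)\in\cE_\si$. Fix such an $\ep$, and write
$\omega=\omega_\ep$, $\beta_\ep=d\alpha$ and $\si'=\si_\ep$. We claim that
\begin{equation}\label{eq:edge}
\Res_{z=-\omega}P_\si^{d\alpha}=E_\ep .
\end{equation}
Let $\mathcal L$ be an equivariant line bundle of degree $n$ on the domain of $\gamma_\ep$, with
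weight $x$ at the point $0$ over $p_\si$. Then $\chi(\mathcal L)-\mathcal L|_0$ is the sum of the
weights $x-m\omega$, $1\le m\le n$, if $n\geq0$, and minus the sum of the weights $x-m\omega$,
$n<m\le0$, if $n<0$. These are the factors of $1/[x]_n$ at $z=-\omega$. By the Euler sequence,
$TX$ equals $\bigoplus_j\cO(D_j)$ up to trivial summands. So the weights of
$\chi(\gamma_\ep^*TX)-T_{p_\si}X$ are the factors of $1/P_\si^{d\alpha}$ at $z=-\omega$. Exactly
one of them vanishes, namely $\ww_{\si,i}+dz$. Therefore
\[
d\,E_\ep=\bigl((\ww_{\si,i}+dz)P_\si^{d\alpha}\bigr)\big|_{z=-\omega},
\]
which is \eqref{eq:edge}.

Next, for every $\beta\in\bL$,
\[
P_\si^{d\alpha+\beta}=P_\si^{d\alpha}\cdot\prod_j[\ww_{\si,j}+d\alpha_jz]_{\beta_j}.
\]
At $z=-\omega$ we have $\ww_{\si,j}+d\alpha_jz=\ww_{\si',j}$ by \eqref{eq:shift}. So the last
product is regular there, with value $P_{\si'}^\beta(-\omega)$. Summing over $\beta$ gives
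\[
\Res_{z=-\omega}I_\si=q^{d\alpha}E_\ep\,I_{\si'}(-\omega).
\]
Finally, \eqref{eq:shift} gives $(G_\si-G_{\si'})/\omega=d\sum_j\alpha_jA_j$. Thus
$q^{d\alpha}e^{G_\si/\omega}=Q^{d\alpha}e^{G_{\si'}/\omega}$, and (ii) follows.

(iii) Use $k=(\beta_j)_{j\notin\si}$ as coordinates on $\bL_\si$, and let $l^{(j)}$ be the
corresponding basis. As $[0]_n=1/(n!\,z^n)$ for $n\ge0$, the series $I_\si$ has the form in
Lemma \ref{lem:log}, with
\[
t_j=q^{l^{(j)}},\qquad b(k)=\prod_{i\in\si}[\ww_{\si,i}]_{\beta_i}.
\]
The ratio $b(k+\mathbf 1_j)/b(k)$ is $\prod_{i\in\si}[\ww_{\si,i}+z\beta_i]_{l^{(j)}_i}$. This is
a fixed finite product of factors $(\ww_{\si,i}+z\beta_i+mz)^{\pm1}$, in which
$\ww_{\si,i}\neq0$ and $z\beta_i$ is a linear form in $zk$. So it is a power series in $(zk,z)$,
and the lemma applies. The factor $e^{-G_\si/z}$ adds only a simple pole to the logarithm.
\end{proof}

Lemma \ref{lem:unique} and the two propositions give the following.

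\begin{theorem}\label{thm:JI}
For every $\si$, we have $J_\si=e^{-G_\si/z}I_\si$.
\end{theorem}

\subsection{Positive winding numbers}\label{sec:positive}
Let $\si=\{1,2,3\}$, $w>0$ and $\varphi=\wv/\wu$. For the moment, define $\ell$ and
$c=w\ell+\beta$ with $\varphi$ in place of $f$. At $z=\wu/w$ we have $\ww_{\si,j}/z=w\ell_j$.
Since $P_\si^\beta$ is homogeneous of degree zero,
\[
P_\si^\beta(\wu/w)=\prod_j\frac{\Gamma(1+w\ell_j)}{\Gamma(1+c_j)}
=\frac{w!}{\prod_{j\neq2,3}\Gamma(1+c_j)}\cdot\frac{\Gamma(1+w\varphi)}{\Gamma(1+c_2)}\cdot
\frac{(-1)^{\beta_3}\,\Gamma(-c_3)}{\Gamma(w+w\varphi)} .
\]
The last factor uses $\Gamma(1-x)/\Gamma(1-x+n)=(-1)^n\Gamma(x-n)/\Gamma(x)$, with
$x=w+w\varphi$ and $n=\beta_3$. The product vanishes unless $c_j\geq0$ for all $j\neq2,3$. In
that case multiply it by
$\rho_w(\varphi)=\Gamma(w+w\varphi)/\bigl(w\cdot w!\,\Gamma(1+w\varphi)\bigr)$, and use
$-c_3=c_2+N$:
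\begin{equation}\label{eq:value}
\rho_w(\varphi)\,P_\si^\beta(\wu/w)=\frac{(-1)^{\beta_3}}{w}\,
\frac{(c_2+1)\cdots(c_2+N-1)}{\prod_{j\neq2,3}c_j!}.
\end{equation}
At $z=\wu/w$ we also have $e^{-G_\si/z}=\exp(-w\sum_j\ell_jA_j)$. This series and
\eqref{eq:value} have coefficients that are polynomials in $\varphi$. By Theorem \ref{thm:JI},
so does $\rho_w(\varphi)J_\si(\wu/w)$.

Now set $\varphi=f$. The exponential becomes $(q_0/Q_0)^w$, and
$(-1)^{fw+\beta_3}=(-1)^{w+c_3}$. Hence
\begin{equation}\label{eq:positive}
Q_0^wF_w=q_0^w\sum_\beta C(w,\beta)\,q^\beta .
\end{equation}

\subsection{Negative winding numbers}
It remains to prove \eqref{eq:positive} with $-w$ in place of $w$.

Let $L$ be outer. If $C(-w,\beta)\neq0$, then $\beta\in\bL_\si$ and $\beta_1\geq w$, contrary to
\eqref{eq:noncompact}. So both sides vanish.

Let $L$ be inner. Section \ref{sec:positive} applies equally to the data $(\si';4,3,2;f')$,
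whose objects we mark with a prime. Their charge vector is $\ell'=\alpha-\ell$. So
$Q_0'=Q^\alpha/Q_0$ and $q_0'=q^\alpha/q_0$ are related by the primed mirror map, and
\eqref{eq:Fminus} and \eqref{eq:positive} give
\[
Q_0^{-w}F_{-w}=(Q_0')^wF'_w=q_0^{-w}\sum_\beta C'(w,\beta)\,q^{\beta+w\alpha}.
\]
The coefficients $C'(w,\beta)$ and $C(-w,\beta+w\alpha)$ have the same vector
$c=w\ell'+\beta$. They differ only in the sign of $w$ and in the exchange of $c_2$ with $c_3$.
Since $c_2+c_3=-N$,
\[
\prod_{m=1}^{N-1}(c_3+m)=(-1)^{N-1}\prod_{m=1}^{N-1}(c_2+m),\qquad
(-1)^{c_2+N}=(-1)^{c_3}.
\]
So \eqref{eq:C} is unchanged, and $C'(w,\beta)=C(-w,\beta+w\alpha)$. This proves
Theorem \ref{thm:main}.\qed

\section{Other Forms of the Mirror Formula}\label{sec:other}

\subsection{The mirror curve}\label{sec:curve}
Write $v_j=m_jv_1+n_jv_2+(1-m_j-n_j)v_3$. For $j\neq2,3$, let
\[
l^{(j)}=\mathbf 1_j-(m_j,\,n_j,\,1-m_j-n_j,\,0,\dots,0)\in\bL,\qquad
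s_j=q^{l^{(j)}}(-x)^{m_j},
\]
where $x=q_0$; in particular $s_1=-x$. The framed mirror curve is
\[
1+y+\sum_{j\neq2,3}s_j\,y^{\,n_j-fm_j}=0 .
\]
It has a unique root $y$ which is a power series in the $s_j$ with constant term $-1$.

\begin{corollary}
Up to terms independent of $x$,
\[
Q_0\frac{\partial F}{\partial Q_0}=x\frac{\partial W_0}{\partial x}=-\log(-y).
\]
\end{corollary}

\begin{proof}
The first equality follows from Theorem \ref{thm:main}. With $Y=-y$, the curve reads $Y=1+h(Y)$,
where $h=\sum_js_j(-Y)^{n_j-fm_j}$. Lagrange inversion gives
\[
\log Y=\sum_{N\geq1}\frac1{N!}\,\partial_Y^{N-1}\bigl(h^N/Y\bigr)\big|_{Y=1}.
\]
Expand $h^N/N!$ over the nonnegative vectors $(c_j)_{j\neq2,3}$ with sum $N$. Put
$w=\sum m_jc_j$ and $\beta=\sum c_jl^{(j)}$. This inverts the map
$(w,\beta)\mapsto(c_j)_{j\ne2,3}$ of Section \ref{sec:statement}, and the corresponding term is
$(-x)^wq^\beta(-Y)^{-c_2}/\prod_{j\ne2,3} c_j!$. For $w\neq0$ its contribution to $\log Y$ is
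\[
(-1)^{w+c_2+N-1}\,\frac{(c_2+1)\cdots(c_2+N-1)}{\prod_{j\neq2,3}c_j!}\,x^wq^\beta
=-w\,C(w,\beta)\,x^wq^\beta .\qedhere
\]
\end{proof}

\subsection{Formal relative invariants}\label{sec:relative}
For an outer brane, \cite{FL} starts from the following definition, due to \cite{LLLZ}. Close up
$V(\{2,3\})\cong\bC$ to a line with normal bundle $\cO(f)\oplus\cO(-f-1)$, whose summands have
weights $\wv$ and $-\wu-\wv$ at $p_\si$. Together with the formal neighborhood of the other toric
curves, this gives a formal 3-fold $\hY$. The fiber $\hD$ at infinity has one fixed point, with
tangent weights $\pm\wf$, where $\wf=\wv-f\wu$.

Consider genus zero relative stable maps to $(\hY,\hD)$ with a single contact point, of order
$w$. Insert at that point the divisor class of $\hD$ which restricts to $\wf$; this choice fixes
the overall sign. The resulting localization integrals are rational numbers, and the disk
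invariants are $(-1)^{w-1}$ times these numbers. We compute them by relative virtual
localization \cite{GV,LLLZ} and evaluate at $\wf=0$.

A fixed map to the unexpanded target is a degree $w$ cover $\gamma$ of the new line, with a tree
attached at $p_\si$. As in the proof of Proposition \ref{prop:A}, the trees sum to
$(\wu/w)J_\si(\wu/w)$. The logarithmic tangent bundle of the line gives the moving weights
$m\wu/w$, $1\leq m\leq w$. Its normal bundle gives
\[
\frac1{e\bigl(\chi(\gamma^*(\cO(f)\oplus\cO(-f-1)))\bigr)}
=\frac{(-1)^{(f+1)w-1}}{\wf}\prod_{m=1}^{w-1}\Bigl(\wv+\frac{m\wu}{w}\Bigr).
\]
With the automorphism factor $1/w$ and the insertion $\wf$, these maps contribute
\[
U_w=(-1)^{(f+1)w-1}\rho_w(\wv/\wu)\,J_\si(\wu/w).
\]
By Section \ref{sec:positive}, $U_w$ is regular at $\wf=0$.

For a fixed map to an expanded target, the part of the curve in the rubber is connected, because
there is only one contact point. Since the genus is zero, this part is joined to $h$ maps of the
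previous kind, at one node each. Stability forces $h\geq2$. The $h$ maps give
$\prod_{j=1}^h(U_{w_j}/\wf)$, where $w_j$ is the contact order at the $j$-th node. Each node gives
$e(T\hD)=-\wf^2$, the rubber curve gives $1/e(T\hD)$, and the insertion gives $\wf$. The
remaining rubber integral depends on $\wu$ only. So the contribution is a multiple of
$\wf^{\,h-1}\prod_jU_{w_j}$ by a function of $\wu$, and it vanishes at $\wf=0$.

The relative disk invariants therefore have generating function
$(-1)^{w-1}U_w|_{\wf=0}=F_w$, and Theorem \ref{thm:main} holds for this definition as well.

\subsection{An inner brane in $K_{\bP^2}$}
Let $D_3$ be the zero section, so that $\beta=d\,(1,1,-3,1)$. The only nonzero $A_i$ is
$A_3=\sum_{d>0}(-1)^{d-1}(3d-1)!\,q^d/(d!)^3$. The mirror map is $Q=qe^{-3A_3}$,
$Q_0=q_0e^{-(f+1)A_3}$, and Theorem \ref{thm:main} gives
\[
F(Q;f)=\sum_{\substack{w\neq0,\ d\geq0\\ w+d\geq0}}(-1)^{fw+d}\,
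\frac{\prod_{m=d+1}^{3d+w-1}(fw+m)}{w\,(w+d)!\,d!}\;q_0^wq^d .
\]
At $f=0$ this is the formula of Graber and Zaslow \cite{GZ}.

\end{document}
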